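# A short proof of the Bergweiler–Eremenko bounds for $p(z)\log|z|+q(z)=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Eremenko proved that, for coprime polynomials $p,q$ of degrees $m,n$, not both constant, the equation $p(z)\log|z|+q(z)=0$ has between $\max\{m,n\}$ and $3\max\{m,n\}+2m$ solutions. We give a short, self-contained proof. The upper bound comes from counting the gaps between solutions, as in Rolle's theorem, and the lower bound from a winding number. Neither argument distinguishes between degenerate and nondegenerate solutions.

## 1. Introduction

Let $p$ and $q$ be coprime complex polynomials of degrees $m$ and $n$, and suppose that $d=\max\{m,n\}\ge1$. Let $N$ be the number of distinct solutions in $\mathbb C^*=\mathbb C\setminus\{0\}$ of

$$p(z)\log|z|+q(z)=0. \tag{1}$$

We do not assume that $N$ is finite.

**Theorem** (Bergweiler and Eremenko [2]). $\quad d\le N\le 3d+2m$.

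The examples in [2] show that the lower bound is always sharp, and that the upper bound is sharp when $m=0$, $n\le m$, $n=2m$ or $n=3m$.

### Previous work

The only earlier proof I know is that of [2]. It follows the method of Khavinson and Świątek [5] and Khavinson and Neumann [4], and has three parts.

- When all solutions are nondegenerate, the upper bound is derived from the Brouwer degree and a version of Fatou's theorem for maps with essential singularities. This requires knowing the asymptotic values of an auxiliary transcendental map.
- The degenerate case is reduced to the nondegenerate one. The reduction uses a separate finiteness proof, Lyzzaik's local theory of harmonic maps [8], a proposition on the maximal valence of harmonic maps [1, Proposition 3], and the density of regular values.
- For the lower bound, a solution is found on each of $d$ curves on which $q/p$ is real. These solutions are shown to be distinct by analysing the one-sided tangents of the curves at critical points.

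Recently Lundberg, Rosen and Zhang [7] bounded the number of zeros of polynomials in $z$ and $\bar z$ without using dynamics. Their theorem concerns algebraic equations and rests on the Kronheimer–Mrowka solution of the Thom conjecture.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

1. **We count gaps rather than solutions.** Between two of its zeros, a continuous real function that does not vanish identically there must descend through one of the levels $\pm\varepsilon$, if $\varepsilon$ is small. In our problem each such descent is an attracting fixed point. This observation replaces both the degree computation in the upper bound and the whole treatment of the degenerate case, including finiteness.
2. **We iterate only rational maps and their conjugates.** We replace $e^f$ by $(1+f/k)^k$. The degree grows with $k$, but the number of relevant critical points stays at most $d+m$. Asymptotic values and transcendental dynamics are no longer needed. We still use the simplest case of Fatou's theorem, and prove it in Lemma 1.
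3. **The lower bound needs no analysis of curves.** The left side of (1) has total winding number $d$, and each zero contributes at most $1$.

Several ingredients are borrowed. The use of Fatou's theorem to count zeros is due to [5]. The map $h$ in Lemma 2 comes from [2], as do the curves in Section 3, which serve there for the lower bound. Polynomial approximation of the exponential is a familiar device in dynamics [3]. A pair of opposite perturbations is also used in [7], to remove degenerate zeros. The local bound on the winding number is known for functions $h(z)-\bar z$; see Luce and Sète [6, Theorem 3.1]. No result from these papers is assumed below.

### Notation

Put $f=-2q/p$, a rational function of degree $d$ on the Riemann sphere $\widehat{\mathbb C}$. Since $p$ and $q$ are coprime, $p$ does not vanish at a solution of (1). Hence (1) is equivalent to

$$f(z)-\log|z|^2=0.$$

For real $c$, call $a\in\mathbb C^*$ a *sink at level $c$* if

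$$f(a)-\log|a|^2=c\qquad\text{and}\qquad |af'(a)-1|<1.$$

## 2. Counting sinks

Let $R$ be a rational function and put $T(z)=\overline{R(z)}$. A fixed point $a\in\mathbb C$ of $T$ is *attracting* if $|R'(a)|<1$. In that case the $T$-orbits of all points near $a$ converge to $a$. The following lemma and its proof are classical; compare [9, §8].

**Lemma 1** (Fatou). *If $a\neq b$ are attracting fixed points of $T$, then the $T$-orbit of some critical point of $R$ in $\widehat{\mathbb C}$ converges to $a$.*

*Proof.* Let $B\subset\widehat{\mathbb C}$ be the set of points whose orbits converge to $a$. It contains a disc $D$ centred at $a$ and misses a disc centred at $b$. Suppose that $B$ contains no critical point of $R$.

The even iterates $T^{2\nu}$ are rational functions. If $T^{2\nu}(z)\in D$, then the whole orbit of $z$ lies in $B$. By the chain rule, $T^{2\nu}$ therefore has no critical value in $D$. So it has an inverse branch $\varphi_\nu\colon D\to B$ with $\varphi_\nu(a)=a$. The holomorphic functions $1/(\varphi_\nu-b)$ are uniformly bounded on $D$. But their derivatives at $a$ have modulus $|R'(a)|^{-2\nu}|a-b|^{-2}\to\infty$, contradicting Cauchy's estimate. ∎

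**Lemma 2.** *There are at most $d+m$ sinks at each level $c$.*

*Proof.* Take $K$ distinct sinks at level $c$. We may assume that $K\ge2$. Put $h(z)=e^{f(z)-c}/z$. At each sink $a$ we have

$$h(a)=\bar a,\qquad |h'(a)|=|af'(a)-1|<1.$$

Choose disjoint closed discs centred at the $K$ sinks, avoiding $0$ and the poles of $f$, on which $|h'|<1$. Then $z\mapsto\overline{h(z)}$ maps each disc into its interior. As $k\to\infty$, the rational functions

$$R(z)=\frac{e^{-c}}{z}\Bigl(1+\frac{f(z)}{k}\Bigr)^{k}$$

and their derivatives converge to $h$ and $h'$ uniformly on these discs. Fix an integer $k\ge2$ so large that $|R'|<1$ on each disc and $T=\overline R$ maps each disc into itself. By the contraction principle, $T$ has an attracting fixed point in each disc. Lemma 1 then gives $K$ distinct critical points of $R$ whose orbits converge to points of $\mathbb C^*$.

The order of $R$ is congruent to $-1$ modulo $k$ at $0$, and to $1$ modulo $k$ at $\infty$. Each of these two points is thus a zero or a pole of $R$, so $T$ maps $\{0,\infty\}$ into itself. Consequently each of our $K$ critical points $z$ satisfies $z\in\mathbb C^*$ and $R(z)\in\mathbb C^*$. It is therefore a zero of

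$$\frac{R'}{R}=\frac{f'}{1+f/k}-\frac1z$$

at which $1+f/k$ is finite and nonzero. Hence it is a zero of the polynomial

$$p^2\Bigl(1+\frac fk-zf'\Bigr)=p^2-\frac2k\,pq+2z\,(q'p-qp').$$

This polynomial is not identically zero, since $R$ is not constant. Its degree is at most $\max\{2m,m+n\}=d+m$. Thus $K\le d+m$. ∎

## 3. The upper bound

**Reduction to real functions.** Let $E$ be the finite set of real numbers that are critical values of $f$ or are equal to $f(0)$ or $f(\infty)$. On each component of $\mathbb R\setminus E$, the equation $f(z)=t$ has $d$ distinct roots in $\mathbb C^*$, which depend analytically on $t$. As $t$ tends to $t_0\in E$ from either side, they tend to the roots of $f(z)=t_0$ in $\widehat{\mathbb C}$, counted with multiplicity. Joining the pieces at common endpoints, in any way, we obtain continuous paths

$$z_1,\dots,z_d\colon\mathbb R\to\widehat{\mathbb C}$$

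that list the roots of $f(z)=t$ for every real $t$. Define continuous functions $u_j\colon\mathbb R\to[-\infty,\infty]$ by

$$u_j(t)=t-\log|z_j(t)|^2 .$$

Every solution of (1) equals $z_j(t)$ for some pair $(j,t)$ with $u_j(t)=0$. It suffices to bound the number of these pairs.

Off $E$, the function $u_j$ is finite and real analytic, and $z_j'=1/f'(z_j)$. With $w=z_j(t)f'(z_j(t))$ we get

$$u_j'(t)=1-2\operatorname{Re}\frac1w=\frac{|w-1|^2-1}{|w|^2}.$$

Therefore:

$$\text{if } t\notin E \text{ and } u_j'(t)<0, \text{ then } z_j(t) \text{ is a sink at level } u_j(t). \tag{2}$$

No $u_j$ is constant on an interval, because $|z_j(t)|^2=z_j(t)\overline{z_j(t)}$ is a product of algebraic functions of the real variable $t$, whereas $e^t$ is not algebraic. Hence the zeros of $u_j'$ in $\mathbb R\setminus E$ are isolated, and the set

$$X=E\cup\{t\in\mathbb R\setminus E:\ u_j'(t)=0\text{ for some }j\}$$

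is countable.

**Counting gaps.** Select any $K$ distinct pairs $(j,t)$ with $u_j(t)=0$. Call the open interval between two consecutive selected zeros of $u_j$ a *gap* of $u_j$. The $d$ functions have at least $K-d$ gaps in total. Since there are finitely many gaps and $X$ is countable, we can choose $\varepsilon>0$ such that, for every $j$,

- $|u_j|>\varepsilon$ somewhere in each gap of $u_j$, and
- neither $\varepsilon$ nor $-\varepsilon$ belongs to $u_j(X)$.

Let $(\alpha,\beta)$ be a gap of $u_j$, and take $s\in(\alpha,\beta)$ with $|u_j(s)|>\varepsilon$. If $u_j(s)>\varepsilon$, let $t$ be the first point after $s$ where $u_j=\varepsilon$. If $u_j(s)<-\varepsilon$, let $t$ be the first point after $\alpha$ where $u_j=-\varepsilon$. In both cases $t\in(\alpha,\beta)$, and $u_j>u_j(t)$ just to the left of $t$. Since $t\notin X$, it follows that $u_j'(t)<0$. By (2), $z_j(t)$ is a sink at level $\varepsilon$ or $-\varepsilon$.

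Different gaps give different sinks. Indeed, the point $z=z_j(t)$ determines $t=f(z)$, and then determines $j$ because $t\notin E$. Applying Lemma 2 at the two levels, we obtain

$$K-d\le 2(d+m).$$

This holds for every finite selection, so $N\le 3d+2m$. ∎

## 4. The lower bound

The function $G(z)=p(z)\log|z|+q(z)$ is smooth on $\mathbb C^*$ and, by Section 3, has finitely many zeros.

As $z\to\infty$, we have $G/q\to1$ if $n>m$, and $G/(p\log|z|)\to1$ if $n\le m$. So the winding number of $G$ about the origin along a large circle $|z|=r$ is $d$. As $z\to0$, we have $G/\log|z|\to p(0)$ if $p(0)\ne0$, and $G\to q(0)\neq0$ otherwise. So the winding number along a small circle $|z|=r$ is $0$. Hence the winding numbers of $G$ along small circles about its $N$ zeros add up to $d$. It remains to show that each of them is at most $1$.

At a zero $a$ we have

$$\frac{\partial G}{\partial\bar z}(a)=\frac{p(a)}{2\bar a}\ne0.$$

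Thus one of $\operatorname{Re}G$ and $\operatorname{Im}G$, call it $v$, has nonzero gradient at $a$. As $r\to0$, the function $\theta\mapsto v(a+re^{i\theta})/r$ converges in $C^1$ to $|\nabla v(a)|\cos(\theta-\theta_0)$ for some $\theta_0$. So $v$ vanishes at exactly two points of each small circle about $a$. On each of the two arcs between these points, $G$ is nonzero and stays in a closed half-plane bounded by a coordinate axis. Its argument therefore changes by at most $\pi$ along each arc, and the winding number is at most $1$.

Hence $N\ge d$, and the theorem is proved. ∎
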